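\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\rH}{\mathrm H}
\newcommand{\T}{\mathrm T}
\newcommand{\AT}{\mathrm{AT}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\av}{av}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
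\newtheorem*{hypS}{Hypothesis (S)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[The non-abelian Stoll Conjecture]{The non-abelian Stoll Conjecture over number fields, for non-split tori, and in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Betts proved that the quadratic Chabauty loci of a curve over $\Q$ of rank $0$ lie in one finite scheme, independent of $p$. We prove this over every number field for hyperbolic curves of positive genus, and show that it fails there in genus $0$. We also extend his theorem to varieties of any dimension, and from split tori to arbitrary tori. This second extension is unconditional for tori which have unit rank $0$ or an abelian splitting field. For general tori it assumes the $p$-adic Schanuel Conjecture, of which a proof has recently been announced.
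\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Stoll's Conjecture}

Let $Y/\Q$ be a smooth hyperbolic curve with a regular model $\cY/\Z$ and a rational base point $b$, which may be tangential. Call a prime $p$ \emph{good} if $(\cY,b)$ has good reduction at $p$. For good $p$, each finite-dimensional Galois-equivariant quotient $U^p$ of the $\Q_p$-pro-unipotent fundamental group of $Y$ determines a non-abelian Chabauty locus
\[
\cY(\Z)\subseteq\cY(\Z_p)_{U^p}\subseteq\cY(\Z_p).
\]
Write $c(U^p)$ for the codimension of the image of the global Selmer scheme in the local one. It counts the independent equations which define the locus.

When there are more equations than unknowns, the locus can still contain irrational points. Generalising a conjecture of Stoll on abelian Chabauty, Betts predicted that these points have an algebraic origin which does not depend on $p$.

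\begin{conjecture}[{\cite[Conjecture 1.2]{B}}]\label{conj}
Let $(U^q)_q$ be a family of quotients of motivic origin, with $c(U^p)\ge2$ for some good $p$. Then some finite $\Q$-subscheme $Z\subset Y$ satisfies $\cY(\Z_q)_{U^q}\subseteq Z(\Q_q)$ for a set of primes $q$ of density $1$.
\end{conjecture}

Write $Y=X\smallsetminus D$ with $X$ projective of genus $g$, and let $J$ be the Jacobian of $X$. Let $U^p_\T$ (resp.\ $U^p_\AT$) be the largest quotient which is an extension of $V_pJ$ by a sum of copies of $\Q_p(1)$ (resp.\ by an Artin--Tate representation of weight $-2$). The main theorem of \cite{B} proves the conjecture for $U^p_\T$ when $J(\Q)$ is finite and
\begin{equation}\label{eq:betts}
g+\rho_\Q+n_0-1\ge2 .
\end{equation}
Here $\rho_\Q$ is the rational Picard number of $J$ and $n_0$ is the number of closed points of $D$. The inequality is automatic for $g\ge1$. Earlier, Bianchi \cite{Bia} had shown that the locus of a once-punctured elliptic curve of rank $0$ consists of torsion points.

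The proof in \cite{B} uses that the Selmer scheme is finite. This fails over most number fields, because of their units. Our first result is that the conclusion survives.

For $Y$ over a number field $K$, with a quasi-projective regular model $\cY/\cO_K$, the locus is a subset of $\cY(\cO_K\otimes\Z_p)$. It is defined by restriction of scalars, as recalled in \S\ref{s:curves}. Such loci have been studied one prime at a time in \cite{BBBM,Dog,LL,Tri}.

\begin{theoremABC}\label{thm:A}
Let $K$ be any number field, and let $Y/K$ be a hyperbolic curve of genus $g\ge1$ with $J(K)$ finite. There is a finite $\Q$-subscheme $Z\subset\Res_{K/\Q}Y$ such that
\[
\cY(\cO_K\otimes\Z_p)_{U^p_\T}\subseteq Z(\Q_p)\qquad\text{for every good prime }p .
\]
\end{theoremABC}

So these loci are finite, consist of algebraic points, and have size bounded independently of $p$. Leopoldt's Conjecture is not assumed. The hypothesis $g\ge1$ cannot be weakened to the analogue of \eqref{eq:betts}; see Example~\ref{ex:cubic}.

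\subsection{Tori and unlikely intersections}

Betts deduces his theorem from a statement about maps from curves to $\Gm^r$-torsors over abelian varieties. We allow any variety as the source and any torus in place of $\Gm^r$.

Let $V/\Q$ be a smooth, geometrically connected, quasi-projective variety with a regular model $\cV$ and a rational base point. Loci and good primes for $\cV$ are defined in \cite[\S4.1]{B}. We assume throughout that $\cV(\Z_\ell)\ne\emptyset$ for all $\ell$, since otherwise every locus is empty. Consider the following data.
\begin{itemize}
\item[$(*)$] $P$ is a torsor under a torus $G$ over an abelian variety $A$, all defined over $\Q$, and $A(\Q)$ is finite. The morphism $f\colon V\to P$ is surjective on pro-unipotent fundamental groups, and $U^p=\pi_1^{\Q_p}(P_{\Qb})$ is the quotient which it realises.
\end{itemize}
Let $u(G)$ be the rank of the unit group of $G$ (see \S\ref{ss:units}). For some tori we need the $p$-adic Schanuel Conjecture, in the following form.

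\begin{hypS}
For every prime $p$ and all multiplicatively independent $y_1,\dots,y_n\in\overline\Z_p^\times$, the field $\Q(y_1,\dots,y_n,\log y_1,\dots,\log y_n)$ has transcendence degree at least $n$.
\end{hypS}

A proof of the $p$-adic Schanuel Conjecture was announced by OpenAI in December 2026; see the account in \cite[\S1]{Ble}. We have not checked that proof, so we state (S) as a hypothesis wherever it is used.

\begin{theoremABC}\label{thm:B}
In the setting $(*)$, assume one of the following:
\begin{enumerate}
\item[(a)] $u(G)=0$;
\item[(b)] $G$ splits over an abelian extension of $\Q$;
\item[(c)] Hypothesis \textup{(S)} holds.
\end{enumerate}
Then $c(U^p)=\dim P-u(G)$ for all good $p$. If $c(U^p)>\dim V$, there is a closed $\Q$-subscheme $Z\subsetneq V$ such that
\[
\cV(\Z_p)_{U^p}\subseteq Z(\Q_p)\qquad\text{for every good prime }p .
\]
If moreover $V$ is a curve, then $Z$ can be chosen so that $\cV(\Z_p)_{U^p}=\cZ(\Z_p)$ for every good $p$, where $\cZ$ is the closure of $Z$ in $\cV$. In particular, Conjecture~\ref{conj} holds for $U^p$.
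\end{theoremABC}

The case $\dim V=1$, $G=\Gm^r$ is \cite[Theorem A$'$]{B}. The inequality $c(U^p)>\dim V$ cannot be relaxed to an equality, as the inclusion of a punctured elliptic curve of rank $0$ into its compactification shows.

\begin{example}
By \cite[Theorem B]{B}, the quotient $U^p_\AT$ is realised by a torus torsor over $J$. Suppose $J(\Q)$ is finite, and let $n_2$ be the number of complex conjugate pairs of non-real punctures. The description of the torus in \cite[\S2.1]{B} and formula \eqref{eq:rank} give
\[
\dim P-u(G)\ge g+\rho_\Q+n_0+n_2-1,
\]
with equality if $g=0$. Under (S), Theorem~\ref{thm:B} settles Conjecture~\ref{conj} for $U^p_\AT$ on every curve with $J(\Q)$ finite. For $\mathbb P^1$ minus the roots of $t^5-t-1$, for instance, we get $c(U^p_\AT)=2$, whereas $U^p_\T$ is trivial.
\end{example}

Both theorems start from a description of the locus. To a point $x\in P$ above a torsion point of $A$ we attach an element $\theta(x)$ of $\Q\otimes G$, following a construction in \cite[\S3]{B}. Let $\pi\colon P\to A$ be the projection, and let $L_p\subseteq\Lie G(\Q_p)$ be the span of the logarithms of the units of $G$.

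\begin{theoremABC}\label{thm:C}
In the setting $(*)$, there is a non-empty finite set $W\subset\Q\otimes G(\Q)$ such that, for every good $p$,
\[
\cV(\Z_p)_{U^p}=\{x\in\cV(\Z_p): \pi f(x)\text{ is torsion and }\log\theta(f(x))\in\log W+L_p\}.
\]
All the elements whose logarithms are taken here have $p$-adic valuation $0$. Moreover $c(U^p)=\dim P-\dim L_p$.
\end{theoremABC}

This extends \cite[Theorem C]{B}, where $L_p=0$. The second ingredient combines Manin--Mumford on $A$ with Mordell--Lang on $G$. For a finite-dimensional subspace $\Gamma\subset\Q\otimes\Qb^\times$, let $P_\Gamma$ be the set of $x\in P(\Qb)$ such that $\pi(x)$ is torsion and $\chi(\theta(x))\in\Gamma$ for every character $\chi$ of $G_{\Qb}$. Call a closed irreducible subvariety of $P_{\Qb}$ \emph{degenerate} if some non-constant morphism from $P_{\Qb}$ to an abelian variety or to $\Gm$ is constant on it.

\begin{theoremABC}\label{thm:D}
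Let $P$ be a pointed torus torsor over an abelian variety over $\Qb$, and let $S\subsetneq P$ be a non-degenerate subvariety. Then $S\cap P_\Gamma$ is not Zariski dense in $S$.
\end{theoremABC}

For $\dim S=1$ and $\Gamma=0$ this is \cite[Theorem D]{B}, which is deduced there from a relative Manin--Mumford theorem. Nguyen-Dang \cite{ND} treats relative Manin--Mumford for semiabelian schemes of any dimension. We use neither result. We argue by equidistribution, adapting methods of K\"uhne \cite{Kuh} and Poonen \cite{Poo}.

\begin{remark}
We do not prove Conjecture~\ref{conj} in full. Loci shrink as the quotient grows, so our containments pass to all larger quotients. Corollary~\ref{cor:all} uses this to treat every quotient for certain curves. However, we prove nothing when the required equations involve an abelian variety of positive rank, as in Stoll's original conjecture, or when they first appear in weight $\le-3$.
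\end{remark}

\subsection*{Structure of the paper}
In \S\ref{s:AT} we define $\theta$ and collect facts about units. Theorem~\ref{thm:C} is proved in \S\ref{s:comp}, Theorem~\ref{thm:D} in \S\ref{s:UI}, and Theorem~\ref{thm:B} in \S\ref{s:trans}. In \S\ref{s:curves} we prove Theorem~\ref{thm:A} and two further unconditional cases of the conjecture.

\section{AT varieties and their torsion fibres}\label{s:AT}

For an abelian group $M$ we put $M_\Q=\Q\otimes M$ and write it additively. Let $k$ be a field of characteristic $0$. In the terminology of \cite{B}, a \emph{pointed AT variety} over $k$ is a torsor $\pi\colon P\to A$ under a torus $G$ over an abelian variety $A$, with a point $\tilde0\in P(k)$ above $0$. Put $N=X_*(G_{\bar k})_\Q$. Then $G(\Omega)_\Q=N\otimes\Omega^\times_\Q$ for every field $\Omega\supseteq\bar k$. The \emph{coordinates} of an element of this group are its images under characters. We write $P/H$ for the quotient by a subtorus $H$, and $\chi_*P$ for the pushout along a character $\chi$.

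As in \cite[\S3.2]{B}, put $P_n=P^{\otimes(1+n)}\otimes[-1]^*P^{\otimes(1-n)}$. The theorem of the cube gives isomorphisms of pointed torsors $[n]^*P_n\cong P^{\otimes2n^2}$ and $[m]^*P_{mn}\cong P_n^{\otimes m^2}$ over $\bar k$. They are unique, so they descend to $k$ even if $G$ is not split. We obtain pointed morphisms
\[
\beta_n\colon P\to P_n,\qquad \beta_{n,m}\colon P_n\to P_{mn},\qquad \beta_{n,m}\beta_n=\beta_{mn}.
\]
Here $\beta_n$ induces $[n]$ on $A$ and $[2n^2]$ on $G$, while $\beta_{n,m}$ induces $[m]$ and $[m^2]$.

\begin{definition}
Let $\Omega\supseteq k$ be a field, and let $x\in P(\Omega)$ satisfy $n\pi(x)=0$. Write $\beta_n(x)=g\cdot\beta_n(\tilde0)$ with $g\in G(\Omega)$, and set $\theta(x)=\frac1{2n^2}\otimes g\in G(\Omega)_\Q$.
\end{definition}

The maps $\beta_{n,m}$ show that $\theta(x)$ does not depend on $n$. It is compatible with pushouts, products and field embeddings, and $\theta(gx)=g+\theta(x)$ for $g\in G(\Omega)$.

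\begin{lemma}\label{lem:theta}
Let $k=\Qb$, and let $x\in P(\Omega)$ lie above a torsion point.
\begin{enumerate}
\item We can write $x=g\xi$ with $\xi\in P(\Qb)$, $g\in G(\Omega)$ and $\theta(x)=g$. In particular, $x$ is algebraic if $\theta(x)\in G(\Qb)_\Q$.
\item If $G=\Gm$ and $\Omega=\Qb$, then $\|x\|_v=|\theta(x)|_v$ at every place $v$. Here $\|\cdot\|_v$ is the canonical metric with $\|\tilde0\|_v=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Torsion points are algebraic, and $G(\Qb)\to G(\Qb)_\Q$ is onto. So the fibre of $x$ contains an algebraic point $\xi$ with $\theta(\xi)=0$, which gives (1). Canonical metrics respect tensor products, pullback by homomorphisms and pointed isomorphisms \cite[Theorem 9.5.7]{BG}. Hence $\|\beta_n(x)\|_v=\|x\|_v^{2n^2}$, which gives (2).
\end{proof}

\begin{lemma}\label{lem:nondeg}
In the setting $(*)$, the closure of $f(V_{\Qb})$ is non-degenerate. If $S\subseteq P$ is non-degenerate, then so is the closure of its image in any $P/H$.
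\end{lemma}
\begin{proof}
Let $\phi$ be a morphism from $P_{\Qb}$ to an abelian variety or to $\Gm$. By \cite[Lemma 2.1]{B}, it induces homomorphisms on the abelian parts and on the tori. If both vanish, then $\phi$ is constant. Otherwise $\phi$ is non-trivial on pro-unipotent fundamental groups. Then so is $\phi f$, which is therefore not constant. The second claim follows by composing with $P\to P/H$.
\end{proof}

\subsection{Units}\label{ss:units}
Let $k=\Q$, and let $F/\Q$ be a finite Galois extension which splits $G$, with group $\Delta$. For each prime $\ell$, fix an embedding $\Qb\subset\Qb_\ell$, and let $N_\ell\subseteq N$ be the invariants of the decomposition group. The valuation with $v_\ell(\ell)=1$ gives a map $v_\ell\colon G(\Q_\ell)_\Q\to N_\ell$. Tensoring the divisor sequence of $F$ with $N$ and taking invariants gives an exact sequence
\begin{equation}\label{eq:units}
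0\to E\to G(\Q)_\Q\xrightarrow{(v_\ell)}\bigoplus_\ell N_\ell\to0,\qquad E=(N\otimes\cO_F^\times)^\Delta .
\end{equation}
We define $u(G)=\dim E$, and $L_p=\Q_p\cdot\log E\subseteq\Lie G(\Q_p)$. Let $N^+$ be the subspace fixed by a complex conjugation. Dirichlet's unit theorem shows that $\log|\cdot|\colon E\otimes\R\to N\otimes\R$ is injective, and that
\begin{equation}\label{eq:rank}
u(G)=\dim N^+-\dim N^\Delta .
\end{equation}

\begin{lemma}\label{lem:G1}
In cases \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:B}, there is a $\Q$-subtorus $G_1\subseteq G$ of dimension $u(G)$ with $L_p=\Lie G_1(\Q_p)$ for all $p$.
\end{lemma}
\begin{proof}
In case (a), take $G_1=1$. In case (b), take $F$ abelian, and let $G_1$ correspond to the part of $N$ on which $\Delta$ acts through non-trivial even characters. Only such characters occur in $(\cO_F^\times)_\Q$, so $E\subseteq G_1(\Q)_\Q$. By \eqref{eq:rank}, $\dim G_1=u(G)$. Brumer's theorem \cite{Bru} says that $\log\colon\cO_F^\times\otimes\Q_p\to F\otimes\Q_p$ is injective. Tensoring with $N$ and taking invariants gives $\dim L_p=u(G)$.
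\end{proof}

\section{Comparison with quadratic Chabauty}\label{s:comp}

We work in the setting $(*)$. We point $P$ by $f(b)$, or by its principal part if $b$ is tangential, and we take the image of this point as the origin of $A$. In the tangential case the two base points are joined by a Galois-invariant path \cite[\S2.2.1]{B}. So the Kummer maps of $V$ are those of $P$ composed with $f$.

For a field $k\supseteq\Q$, write $j\colon P(k)\to\rH^1(k,U^p)$ and $\delta\colon G(k)_\Q\to\rH^1(k,V_pG)$ for the Kummer maps. We have a central extension
\[
1\to V_pG\xrightarrow{\,i\,}U^p\to V_pA\to1 .
\]
If $k$ is $\Q$ or $\Q_\ell$, then $\rH^0(k,V_pA)=0$. So $i_*$ identifies $\rH^1(k,V_pG)$ with the set of classes in $\rH^1(k,U^p)$ which die in $\rH^1(k,V_pA)$.

\begin{lemma}\label{lem:kummer}
If $x\in P(k)$ lies above a torsion point, then $j(x)=i_*\delta(\theta(x))$.
\end{lemma}
\begin{proof}
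Write $\beta_n(x)=g\cdot\beta_n(\tilde0)$. The map $\beta_n$ induces an isomorphism of fundamental groups which is multiplication by $2n^2$ on $V_pG$. Functoriality for the inclusion of the zero fibre $G\to P_n$ gives
\[
\beta_{n*}j(x)=j(\beta_n(x))=i_*\delta(g)=\beta_{n*}i_*\delta(\theta(x)).\qedhere
\]
\end{proof}

Kummer theory over a splitting field extends $v_\ell$ to a map
\[
v_\ell\colon\rH^1(\Q_\ell,V_pG)\to N_\ell\otimes\Q_p .
\]
For $\ell\ne p$ this is an isomorphism, which we treat as an identification. For $\ell=p$ its kernel is $\rH^1_f(\Q_p,V_pG)$, which the logarithm identifies with $\Lie G(\Q_p)$. The classes in $\rH^1(\Q,V_pG)$ killed by every $v_\ell$ form the space $E\otimes\Q_p$.

\begin{lemma}\label{lem:ell}
For each $\ell$ there is a function $\lambda_\ell\colon P(\Q_\ell)\to N_\ell$ such that $j=i_*\lambda_\ell$ for every $p\ne\ell$. Above torsion points, $\lambda_\ell=v_\ell\circ\theta$.
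\end{lemma}
\begin{proof}
Since $\rH^1(\Q_\ell,V_pA)=0$, we have $j=i_*\lambda_\ell$ for a unique function $\lambda_\ell$ with values in $N_\ell\otimes\Q_p$. This construction commutes with finite field extensions and with pushouts. For a $\Gm$-torsor over an $\ell$-adic field, the main theorem of \cite{B2} says that the function is $\Q$-valued and equals $-\log\|\cdot\|/\log\ell$; see also \cite[\S4.2]{B}. Apply this to each $\chi_*P$ over a splitting field. We find that $\lambda_\ell$ is $N_\ell$-valued and independent of $p$. The last claim follows from Lemma~\ref{lem:kummer}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
Put $W_\ell=\lambda_\ell(f(\cV(\Z_\ell)))$. By \cite[\S4.1]{B}, applied with any auxiliary prime other than $\ell$, this set is finite, and it equals $\{0\}$ if $\ell$ is good. Using \eqref{eq:units}, choose a preimage in $G(\Q)_\Q$ of each element of the finite set $\prod_\ell W_\ell$. Let $W$ be the set of these preimages. If $p$ is good, then $v_p(w)=0$ for $w\in W$. By Lemma~\ref{lem:ell}, also $v_p(\theta(f(x)))=0$ whenever $x\in\cV(\Z_p)$ and $\pi f(x)$ is torsion.

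Fix a good $p$. The Bloch--Kato logarithm identifies the local Selmer scheme $\rH^1_f(\Q_p,U^p)$ with $\mathsf D_{\mathrm{dR}}(U^p)/\mathrm F^0$. As in \cite[\S4.2]{B}, it is therefore a torsor under $\rH^1_f(\Q_p,V_pG)$ over $\rH^1_f(\Q_p,V_pA)$. So it has dimension $\dim P$, and $i_*$ embeds $\Lie G_{\Q_p}$ as the fibre above $0$.

By \cite[\S4.1]{B}, a point of the global Selmer scheme over a finite extension $R/\Q_p$ is a class $\xi\in\rH^1(\Q,U^p(R))$ such that:
\begin{enumerate}
\item[(i)] for $\ell\ne p$, its localisation at $\ell$ lies in the Kummer image of $\cV(\Z_\ell)$;
\item[(ii)] its localisation at $p$ lies in $\rH^1_f$;
\item[(iii)] its image in $\rH^1(\Q,V_pA)\otimes R$ is in the span of the classes of the rational points of the Albanese variety of a smooth compactification of $V$.
\end{enumerate}
The points in (iii) map to the finite group $A(\Q)$. So (iii) says that $\xi=i_*\eta$ for a unique $\eta\in\rH^1(\Q,V_pG)\otimes R$. Conditions (i) and (ii) then say that $v_\ell(\eta)\in W_\ell$ for all $\ell$, that is, $\eta\in\delta(W)+E\otimes R$. Hence the image of the localisation map is the finite union of affine subspaces $\log W+L_p$ in the fibre above $0$. This is closed, and it has codimension $\dim P-\dim L_p$.

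Finally, let $x\in\cV(\Z_p)$. The class $j(f(x))$ lies in the fibre above $0$ exactly when $\pi f(x)$ is torsion. In that case it corresponds to $\log\theta(f(x))$, by Lemma~\ref{lem:kummer}. \qed

\section{Unlikely intersections}\label{s:UI}

In this section all varieties are over $\Qb\subset\C$. A sequence of points is \emph{generic} if each proper closed subset contains only finitely many of its terms. Given a number field of definition $K$, we write $\av_x\phi$ for the average of a function $\phi$ over the $\Gal_K$-orbit of $x$. We use five known theorems.

\begin{enumerate}
\item[(R)] \cite{Ray} An irreducible subvariety of an abelian variety in which torsion points are dense is a translate of an abelian subvariety.
\item[(SUZ)] \cite{SUZ} The Galois orbits of a generic sequence of torsion points of $A$ equidistribute to the Haar measure on $A(\C)$.
\item[(Y)] \cite{Yua,YZ} If $\bar B_1,\bar B_2$ are nef adelic line bundles on a projective variety of dimension $d$ over a number field, then $\widehat{\mathrm{vol}}(\bar B_1-\bar B_2)\ge\bar B_1^{d+1}-(d+1)\bar B_1^d\bar B_2$.
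\item[(ESS)] \cite[Theorem 2.1]{ESS} For $n\ge2$ there is $\varepsilon_n>0$ with the following property. Let $\Lambda\subset(\Qb^\times)^n$ be a group of finite rank. The solutions of $y_1+\dots+y_n=1$ of the form $y=\gamma z$, with $\gamma\in\Lambda$, $z\in(\Qb^\times)^n$ and $h(z)\le\varepsilon_n(1+h(\gamma))$, lie in finitely many proper linear subspaces of $\Qb^n$.
\item[(ZK)] \cite{Zil}, \cite[Theorem 4.6]{Kir} Let $(S_t)$ be an algebraic family of subvarieties of a torus $G$. There is a finite set $\mathcal H$ of proper subtori with the following property. For any $t$ and any coset $gH$ of any subtorus, each component of $S_t\cap gH$ of dimension greater than $\dim S_t+\dim H-\dim G$ lies in a coset of a member of $\mathcal H$.
\end{enumerate}

\subsection{Equidistribution in circle bundles}
The next proof follows K\"uhne's idea \cite{Kuh} of adding a large multiple of a polarisation of the base. A similar maximum of two semipositive bundles is used in \cite{ND}.

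\begin{lemma}\label{lem:circle}
Let $K\subset\C$ be a totally complex number field, let $L\to A$ be a pointed $\Gm$-torsor over $K$, and let $\Gamma\subset K^\times_\Q$ be finite-dimensional. Let $(x_i)$ be a generic sequence in $L$, contained in $L_\Gamma$, such that $\theta(x_i)$ converges in $\Gamma\otimes\R$. If a smooth function $\phi$ on $L(\C)$ has mean zero on every orbit of the unit circle, then $\av_{x_i}\phi\to0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:theta}(2), the Galois orbits stay in a compact set. After multiplying $\phi$ by a function of the norm, we may assume that it has compact support. We may also assume that it is real. Put $a=\dim A$ and $\gamma=\lim\theta(x_i)$. The numbers $\log|\gamma|_v$ are defined by linearity. They vanish for almost all $v$ and satisfy the product formula.

Compactify $L$ to a $\mathbb P^1$-bundle with boundary sections $D_0$ and $D_\infty$. Put $\mu_v=\log\|\cdot\|_v-\log|\gamma|_v$, and consider the adelic divisors
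\[
\bar L=(D_0-D_\infty,(-\mu_v)_v),\qquad \bar T=(D_0+D_\infty,(|\mu_v|)_v)=\max(\bar L,-\bar L).
\]
The first is the pullback of $L$ with a rescaled canonical metric, so its height is $\hat h_L\circ\pi$. Choose a symmetric ample bundle $M$ on $A$ with $M\otimes L^{\pm1}$ ample. Let $\bar M$ be its pullback, with the canonical metric. Canonical metrics on ample bundles are semipositive. Hence $\bar T+n\bar M=\max(n\bar M+\bar L,n\bar M-\bar L)$ is semipositive for $n\ge1$.

The adelic divisors $\bar T\pm\bar L$ are effective, and their underlying divisors are disjoint. So $h_{\bar T}\ge-|\hat h_L\circ\pi|$ at every algebraic point. Also $|\hat h_L|\le C(\hat h_M+\hat h_M^{1/2})$ for some constant $C$. For large $n$ it follows that $h_{\bar T+n\bar M}\ge-\delta_n$, where $\delta_n\to0$. Let $\bar N_n$ be $\bar T+n\bar M$, rescaled at an archimedean place so that heights increase by $\delta_n$. Then $\bar N_n$ is nef. By Lemma~\ref{lem:theta}(2), $h_{\bar N_n}(x_i)\to\delta_n$ as $i\to\infty$.

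Fix $\eta>0$. Let $\bar\Phi$ be the zero divisor with Green function $\phi+\eta$ at the place given by $K\subset\C$, and $0$ elsewhere. Since $\phi$ is smooth, we can write $\bar\Phi=\bar B_1-\bar B_2$ with $\bar B_1,\bar B_2$ nef. For rational $0<\varepsilon\le1$, apply (Y) to $\bar N_n+\varepsilon\bar B_1$ and $\varepsilon\bar B_2$. This gives
\[
\widehat{\mathrm{vol}}(\bar N_n+\varepsilon\bar\Phi)\ge\bar N_n^{a+2}+(a+2)\,\varepsilon\,\bar N_n^{a+1}\bar\Phi-O(\varepsilon^2n^a).
\]
The implied constant is independent of $n$ and $\varepsilon$, because each remaining term contains at most $a$ factors $\bar N_n$.

The first term is non-negative. The curvature measure of $\bar N_n$ is invariant under the unit circle, so $\phi$ integrates to zero against it. Thus $\bar N_n^{a+1}\bar\Phi$ is a fixed positive multiple of $\eta$ times the degree
\[
(T+nM)^{a+1}=2(a+1)(M^a)n^a+O(n^{a-1}).
\]
So there is an $\varepsilon>0$ for which the volume is positive for all large $n$.

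For such $n$, a multiple of $\bar N_n+\varepsilon\bar\Phi$ has a non-zero effective section. All but finitely many $x_i$ avoid its divisor, and so have non-negative height. Therefore
\[
\delta_n+\frac{2\varepsilon}{[K:\Q]}\Bigl(\liminf_i\av_{x_i}\phi+\eta\Bigr)\ge0 .
\]
Letting $n\to\infty$ and then $\eta\to0$ gives $\liminf_i\av_{x_i}\phi\ge0$. The same holds for $-\phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}
Suppose that $S\cap P_\Gamma$ is dense, and choose in it a sequence $(x_i)$ which is generic in $S$. By (R) and non-degeneracy, $S$ dominates $A$. Choose a totally complex number field $K$ over which $P$, $\tilde0$ and $S$ are defined, which splits $G$, and with $\Gamma\subset K^\times_\Q$. Then all $\Gal_K$-conjugates of $x_i$ have the same value of $\theta$.

\smallskip
\emph{Step 1: $S$ dominates $L=\chi_*P$ for every character $\chi\ne0$.}
Otherwise the closure $S'$ of its image is generically finite over $A$. Choose a small closed ball $B\subseteq A(\C)$ near which $S'$ is a disjoint union of holomorphic sections $\sigma_1,\dots,\sigma_e$. By Lemma~\ref{lem:theta}(2), the images in $L$ of all conjugates of $x_i$ have the same norm $r_i$.

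By (SUZ), the conjugates of $\pi(x_i)$ become dense in $B$. So a subsequence of $(r_i)$ converges to some $r>0$, and $\prod_j(\|\sigma_j\|-r)$ vanishes on $B$. The canonical metric is real analytic, so one factor vanishes identically. The smooth locus of $S'(\C)$ is connected and dense, so $\|\cdot\|=r$ on all of $S'(\C)$.

Thus $S'$ is proper. As it is affine over $A$, it is finite over $A$, of degree $e$. The pullback of $L$ to $S'$ is trivial, and taking norms shows that $L^{\otimes e}$ is trivial. The resulting morphism $P\to L\to L^{\otimes e}\to\Gm$ is not constant. It is constant on $S$, because $S'$ is proper. This contradicts non-degeneracy.

\smallskip
\emph{Step 2: a shortest relation.}
The coordinate ring of the generic fibre of $\pi$ is a Laurent polynomial ring over $\Qb(A)$. Since $S\ne P$, some non-zero element of it vanishes on $S$. Choose one with the fewest terms, and divide by one of its terms. We get an identity
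\begin{equation}\label{eq:rel}
y_1+\dots+y_n=1\quad\text{on }S,
\end{equation}
where the $y_j$ are rational functions on $P$ which transform under distinct non-zero characters $\chi_j$. By Step 1, $n\ge2$.

Put $L_j=\chi_{j*}P$. There is a rational section $s_j$ of $L_j$ such that the image of $x$ in $L_j$ is $y_j(x)\,s_j(\pi(x))$. We discard the finitely many $x_i$ which lie above the divisor of some $s_j$.

\smallskip
\emph{Step 3: each sequence $\chi_j(\theta(x_i))$ is bounded in $\Gamma\otimes\R$.}
Lift the tuple $(\chi_j(\theta(x_i)))_j$ to $\gamma_i\in(\Qb^\times)^n$, and write $(y_j(x_i))_j=\gamma_iz_i$. The $\gamma_i$ lie in a fixed group of finite rank. By Lemma~\ref{lem:theta}(2), the $j$th coordinate of $z_i$ has absolute value $\|s_j(\pi(x_i))\|_v^{-1}$ at each place $v$.

Write $s_j$ as a quotient of regular sections of two canonically metrised line bundles, vanishing only on the support of its divisor. For each such section $s$, the functions $-\log\|s\|_v$ are bounded below by constants, almost all of which are zero. Their weighted sum at a torsion point is a canonical height, and so is zero. Hence the weighted sum of their absolute values is bounded. This shows that $h(z_i)$ is bounded.

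Suppose that $h(\gamma_i)$ is unbounded. By (ESS), one non-trivial relation $\sum b_jy_j=0$ holds at infinitely many $x_i$, and hence on $S$. It has at most $n$ terms, contradicting the choice of \eqref{eq:rel}. So $h(\gamma_i)$ is bounded. The height is a norm on $\Gamma\otimes\R$, so the claim follows.

\smallskip
\emph{Step 4: averaging.}
Pass to a subsequence along which every $\chi_j(\theta(x_i))$ converges. Choose a non-zero smooth function $\psi\ge0$ on $A(\C)$ whose support avoids the divisors of the $s_j$. Then $(\psi\circ\pi)y_j$ is a smooth function on $L_j(\C)$ with mean zero on circles. By Step 1, the images of the $x_i$ are generic in $L_j$. So \eqref{eq:rel} and Lemma~\ref{lem:circle} give
\[
\av_{x_i}(\psi\circ\pi)=\sum_j\av_{x_i}\bigl((\psi\circ\pi)y_j\bigr)\longrightarrow0 .
\]
By (SUZ), the left-hand side tends to $\int\psi>0$. This is a contradiction. \qed

\subsection{Orbits of subtori}
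For an irreducible $S\subseteq P$ and a subtorus $H$, let $S_H$ be the closure of the image of $S$ in $P/H$. Put $d(H)=\dim S-\dim S_H$. We need a single open set on which the fibre dimension is controlled for all $H$.

\begin{lemma}\label{lem:fibres}
Let $P\to B$ be a torsor under a torus $G$ over any variety $B$, and let $S\subseteq P$ be closed and irreducible. There is a dense open $S^\circ\subseteq S$ with the following property. If an irreducible closed $C\subseteq S$ meets $S^\circ$ and lies in one orbit of a subtorus $H$, then $\dim C\le d(H)$.
\end{lemma}
\begin{proof}
We use induction on $\dim G$, the case $G=1$ being trivial. Replace $B$ by a dense open subset of $S_G$ over which $P$ is trivial and all fibres of $S$ have dimension $d(G)$. Apply (ZK) to these fibres to get a finite set $\mathcal H$. Let $S^\circ$ be the intersection of the open sets given by induction for the torsors $P\to P/H'$ with $H'\in\mathcal H$.

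Suppose that $\dim C>d(H)$. Since $\dim S_H\le\dim S_G+\dim G-\dim H$, we have $d(H)\ge d(G)+\dim H-\dim G$. By (ZK), $C$ lies in an orbit of some $H'\in\mathcal H$. It then lies in an orbit of $H''=(H\cap H')^0$. Induction gives $\dim C\le d(H'')\le d(H)$, a contradiction.
\end{proof}

\section{Units and transcendence}\label{s:trans}

In general $L_p$ is not the Lie algebra of a subtorus. We handle this by combining (S) with the results of \S\ref{s:UI}, in the spirit of Zilber's treatment of exponential sums \cite{Zil}.

Let $\cF$ be the fraction field of the symmetric algebra of the $\Q$-vector space $\Qb^\times_\Q$. Then $G(\Qb)_\Q\subset N\otimes\cF$. For a finite-dimensional subspace $E'\subset G(\Qb)_\Q$, let $s(E')$ be the dimension of its $\cF$-span.

\begin{lemma}\label{lem:rank}
Assume \textup{(S)}. If the coordinates of $E'$ have valuation $0$ under an embedding $\Qb\subset\Qb_p$, then $\dim(\Qb_p\cdot\log E')=s(E')$. For $G$ defined over $\Q$, we have $\dim L_p=s(E)=u(G)$.
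\end{lemma}
\begin{proof}
Let $\Gamma$ be the span of the coordinates of $E'$. By (S), the logarithm embeds the symmetric algebra of $\Gamma$ in $\Qb_p$, so it preserves ranks of matrices. For the second claim, specialise by $\log|\cdot|$. This takes a basis of $E$ to linearly independent vectors (\S\ref{ss:units}), so $s(E)=\dim E$.
\end{proof}

\begin{proposition}\label{prop:S}
Assume \textup{(S)}. Let $P$ be a pointed AT variety over $\Qb$, and let $S\subseteq P$ be non-degenerate. Let $w\in G(\Qb)_\Q$, and let $E'\subset G(\Qb)_\Q$ be a finite-dimensional subspace with
\begin{equation}\label{eq:ineq}
\dim S+s(E')<\dim P .
\end{equation}
Then there is a closed $Z\subsetneq S$ with the following property. Take any $p$, and any embedding $\Qb\subset\Qb_p$ under which $w$ and $E'$ have valuation $0$. Let $x\in S(\Qb_p)$ lie above a torsion point. If $\theta(x)$ has valuation $0$ and
\[
\log\theta(x)\in\log w+\Qb_p\cdot\log E',
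\]
then $x\in Z(\Qb_p)$.
\end{proposition}
\begin{proof}
We use induction on $\dim G$. For a subtorus $H$, let $E'_H$ be the image of $E'$ in $G/H$. If \eqref{eq:ineq} holds for $(P/H,S_H,E'_H)$ with some $H\ne1$, we pull back the closed set given by induction. So suppose that it fails for every $H\ne1$. Subtracting gives
\begin{equation}\label{eq:min}
d(H)+s(E')-s(E'_H)<\dim H\qquad\text{for all }H\ne1 .
\end{equation}
Let $\Gamma$ be the span of the coordinates of $w$ and $E'$, with basis $\gamma_1,\dots,\gamma_m$. Take $S^\circ$ from Lemma~\ref{lem:fibres}. Let $Z$ be the union of $S\smallsetminus S^\circ$ and the closure of $S\cap P_\Gamma$. By \eqref{eq:ineq} we have $S\ne P$, so $Z\ne S$ by Theorem~\ref{thm:D}.

Let $x\in S^\circ(\Qb_p)$ be as in the statement, and write $x=g\xi$ as in Lemma~\ref{lem:theta}(1). The characters $\chi$ with $\chi(g)\in\Gamma$ form a saturated lattice. It is the character lattice of $G/H$ for some subtorus $H$. The image of $x$ in $P/H$ is algebraic. So the smallest $\Qb$-subvariety $C$ containing $x$ lies in one $H$-orbit, and
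\[
\operatorname{trdeg}\Qb(g)=\dim C\le d(H).
\]

The point $\log g$ lies in $\log w+\Qb_p\cdot\log E'$, and its class modulo $\Lie H$ has coordinates in $\log\Gamma$. These two conditions define an affine subspace over the field $\Q(\log\gamma_1,\dots,\log\gamma_m)$. By Lemma~\ref{lem:rank}, it has dimension $s(E')-s(E'_H)$. Therefore
\[
\operatorname{trdeg}\Qb(g,\log g,\log\gamma_1,\dots,\log\gamma_m)\le d(H)+m+s(E')-s(E'_H).
\]

On the other hand, choose characters which restrict to a basis of the character lattice of $H$. Their values at $g$, together with $\gamma_1,\dots,\gamma_m$, are multiplicatively independent units. By (S), the transcendence degree above is at least $m+\dim H$. Now \eqref{eq:min} forces $H=1$. Hence $x\in P_\Gamma$, and so $x\in Z(\Qb_p)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
The formula for $c(U^p)$ follows from Theorem~\ref{thm:C} and Lemmas~\ref{lem:G1} and~\ref{lem:rank}. Assume that $\dim P-u(G)>\dim V$. Let $S$ be the closure of $f(V_{\Qb})$, which is non-degenerate by Lemma~\ref{lem:nondeg}.

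In cases (a) and (b), put $P'=P/G_1$. Then $\dim P'>\dim V$, so $S_{G_1}\ne P'$. Let $x$ lie in the locus at $p$, and let $x'$ be its image in $P'$. The logarithm is injective on $(\overline\Z_p^\times)_\Q$. So Theorem~\ref{thm:C} says that $\theta(x')$ lies in the image of $W$. By Lemma~\ref{lem:theta}(1), we get $x'\in P'_\Gamma$, where $\Gamma$ is spanned by the coordinates of $W$. Theorem~\ref{thm:D} now confines $x'$ to a proper closed subset of $S_{G_1}$ which does not depend on $p$.

In case (c), apply Proposition~\ref{prop:S} with $E'=E$ to each $w\in W$. By Theorem~\ref{thm:C}, this confines $f(x)$ to a proper closed subset of $S$ which does not depend on $p$.

In each case, let $Z$ be the union of the Galois conjugates of the preimage of this closed subset in $V_{\Qb}$. It is a proper closed subset, because $V_{\Qb}$ is irreducible. For curves, the proof is completed by the next lemma. \qed

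\begin{lemma}\label{lem:exact}
In the setting $(*)$, assume \textup{(a)}, \textup{(b)} or \textup{(c)}. If the loci at all good primes lie in one finite $\Q$-subscheme $Z_0\subset V$, then some $\Q$-subscheme $Z\subseteq Z_0$ satisfies $\cV(\Z_p)_{U^p}=\cZ(\Z_p)$ for all good $p$.
\end{lemma}
\begin{proof}
Let $Z$ consist of those $z\in Z_0(\Qb)$ for which $\pi f(z)$ is torsion and
\[
\theta(f(z))\in\begin{cases}W+G_1(\Qb)_\Q&\text{in cases (a) and (b),}\\ W+\cF\cdot E&\text{in case (c).}\end{cases}
\]
The Galois group acts semilinearly on $N\otimes\cF$, fixing $W$ and $E$. So $Z$ is defined over $\Q$. For $z\in Z_0(\Q_p)\cap\cV(\Z_p)$, the displayed condition is equivalent to the one in Theorem~\ref{thm:C}. In cases (a) and (b), this follows from Lemma~\ref{lem:G1} and injectivity of the logarithm. In case (c), apply Lemma~\ref{lem:rank} to $E$ and to $E+\Q\cdot(\theta(f(z))-w)$ for each $w\in W$.
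\end{proof}

\section{Curves}\label{s:curves}

\subsection{Curves over number fields}
Let $Y=X\smallsetminus D$ be a hyperbolic curve over $K$, with a quasi-projective regular model $\cY/\cO_K$ and a $K$-rational base point. Put $V=\Res_{K/\Q}Y$, and let $\cV$ be the Weil restriction of the smooth locus of $\cY$. Then $\cV$ is smooth over $\Z$, and $\cV(\Z_p)=\cY(\cO_K\otimes\Z_p)$. A prime which is unramified in $K$ is good if the pointed model has good reduction at all primes above it.

By \cite[Theorem B$'$]{B}, there is a universal morphism $Y\to Q$ to an AT variety with split torus. The variety $Q$ lies over $J$, and the morphism realises $U^p_\T$. Let $f\colon V\to P=\Res_{K/\Q}Q$ be its Weil restriction. Over $\Qb$ this is the product of the maps $Y^\sigma\to Q^\sigma$ over the embeddings $\sigma\colon K\to\Qb$, so it is surjective on fundamental groups. The set $\cY(\cO_K\otimes\Z_p)_{U^p_\T}$ is by definition the locus of $\cV$ for the quotient realised by $f$; compare \cite{Dog}.

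\begin{proof}[Proof of Theorem~\ref{thm:A}]
Here $A=\Res_{K/\Q}J$, and $A(\Q)=J(K)$ is finite. So Theorem~\ref{thm:C} applies. Let $x=(x_\sigma)$ be a point of the locus. Each $x_\sigma$ is a torsion point of $J^\sigma$ under the Abel--Jacobi embedding, and so is algebraic. If $g\ge2$, there are only finitely many such points, by (R).

Let $g=1$, so that $X=J$ and $D\ne\emptyset$. Let $L$ be the $\Gm$-torsor of $\cO(D)$, and let $s\colon Y\to L$ be given by the section $1$. By universality, $L=\chi_*Q$ for a $K$-rational character $\chi$, compatibly with $s$. Composing $\Res\chi$ with the norm gives a $\Q$-rational character $\nu$ of $G$. It kills $E$, because $\Z^\times$ is finite. By Theorem~\ref{thm:C} and injectivity of the logarithm on units, every locus lies in
\[
Z=\{z\in V(\Qb):\pi f(z)\text{ is torsion and }\nu(\theta(f(z)))\in\nu(W)\}.
\]
This set is Galois-stable and independent of $p$. We show that it is finite.

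We have $\nu(\theta(f(z)))=\sum_\sigma\theta(s^\sigma(z_\sigma))$. Fix $\Qb\subset\C$. By Lemma~\ref{lem:theta}(2), the product
\[
\prod_\sigma\|s^\sigma(z_\sigma)\|
\]
takes only finitely many values on $Z$, all of them positive. Each $\|s^\sigma\|$ is continuous on the compact space $X^\sigma(\C)$, so each factor is bounded above. Hence each factor is also bounded away from $0$ on $Z$.

But $\|s^\sigma\|$ vanishes on $D^\sigma$. So the torsion points $z_\sigma$ with $z\in Z$ avoid a non-empty open subset of $X^\sigma(\C)$. They form a $\Gal_{\sigma K}$-stable set, which must be finite by (SUZ).
\end{proof}

If $K/\Q$ is abelian, or if (S) holds, Lemma~\ref{lem:exact} improves the containment in Theorem~\ref{thm:A} to an equality with $\cZ(\Z_p)$.

\begin{example}\label{ex:cubic}
Theorem~\ref{thm:A} fails in genus $0$. Let $\cY=\mathbb P^1\smallsetminus\{0,1,\infty\}$ over the integers of $K=\Q(\zeta_7)^+$. As base point take a root of $t^3+t^2-2t-1$, which is an integral point. Here $n_0-1=2$ and $P=G=(\Res_{K/\Q}\Gm)^2$, and we may take $W=\{0\}$. By Lemma~\ref{lem:G1} and Theorem~\ref{thm:C}, the locus consists of those $x$ for which the norms of $x$ and $1-x$ are roots of unity. If $p$ splits in $K$, the locus therefore contains
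\[
\Bigl(t,\ \frac1{1-t},\ 1-\frac1t\Bigr)
\]
for every $t\in\Z_p$ with $t\not\equiv0,1\pmod p$, since both norms equal $-1$. So it is uncountable. For other obstructions in genus $0$, see \cite{Tri}.
\end{example}

\subsection{Two further unconditional cases}
We return to curves over $\Q$. The first case concerns a torus which satisfies neither (a) nor (b).

\begin{proposition}
Let $X/\Q$ be an elliptic curve of rank $0$. Let $D$ be a closed point whose residue field is a totally complex quartic field, with Galois closure having group $A_4$ or $S_4$. Then Conjecture~\ref{conj} holds, at all good primes, for the abelianised fundamental group of $Y=X\smallsetminus D$.
\end{proposition}
\begin{proof}
The quotient is realised by the generalised Jacobian $P$. Its torus $G$ is $\Q$-simple of dimension $3$, and $u(G)=1$. A generator $\epsilon$ of $E$ is a non-zero equivariant map from the irreducible representation $N^\vee$ to $\Qb^\times_\Q$. So its three coordinates in a basis of characters are linearly independent over $\Q$.

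A point $x$ of the locus is a torsion point of $X$, and so is algebraic. By Theorem~\ref{thm:C}, for some $w\in W$ the $3\times2$ matrix with columns $\log\epsilon$ and $\log(\theta(f(x))-w)$ has rank $1$. The $p$-adic six exponentials theorem \cite{Ser} says that a $3\times2$ matrix of logarithms of algebraic numbers has rank $2$ if its rows, and also its columns, are linearly independent over $\Q$. Our rows are independent, so $\theta(f(x))\in w+\Q\epsilon$. Thus $f(x)\in P_\Gamma$ for a space $\Gamma$ independent of $p$, and Theorem~\ref{thm:D} applies.
\end{proof}

The second case concerns quotients of any depth. The term ``of motivic origin'' is left undefined in \cite{B}. We require only the following property of the family $(U^q)_q$.
\begin{itemize}
\item[(M)] A single morphism $Y\to P$ to an AT variety over $\Q$ realises, for every $q$, the largest common quotient of $U^q$ and $U^q_\AT$.
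\end{itemize}

\begin{corollary}\label{cor:all}
Suppose that $J(\Q)$ is finite, and that each puncture of $Y$ is defined over $\Q$ or over an imaginary quadratic field. Then Conjecture~\ref{conj} holds, at all good primes, for every family satisfying \textup{(M)}.
\end{corollary}
\begin{proof}
The abelian variety $A$ below $P$ is a quotient of $J$, so it has rank $0$. Also $\gr^{\mathrm W}_{-1}U^p=V_pA$. If $\dim A\ge2$, apply Theorem~\ref{thm:B}(a) to $Y\to A$.

Suppose that $\dim A\le1$. Then $\gr^{\mathrm W}_{-2}U^p$ is a quotient of $\bigwedge^2V_pA\oplus\Q_p(1)^{D(\Qb)}$. This is a sum of twists of $\Q_p(1)$ by trivial or odd quadratic characters. Hence $P$ realises $U^p/\mathrm W_{-3}$, and $u(G)=0$ by \eqref{eq:rank}. If $\dim P\ge2$, apply Theorem~\ref{thm:B}(a) to $Y\to P$.

If $\dim P\le1$, then either $\gr^{\mathrm W}_{-2}U^p=0$, or $\gr^{\mathrm W}_{-1}U^p=0$ and $\gr^{\mathrm W}_{-2}U^p$ is a line. The graded Lie algebra of $U^p$ is generated in weights $-1$ and $-2$, so $\mathrm W_{-3}U^p=1$ in both cases. Then $c(U^p)\le1$ by Theorem~\ref{thm:C}, and there is nothing to prove.
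\end{proof}

\begin{thebibliography}{BBBM}

\bibitem[BBBM]{BBBM} J. S. Balakrishnan, A. Besser, F. Bianchi and J. S. M\"uller, \emph{Explicit quadratic Chabauty over number fields}, Israel J. Math. 243 (2021).

\bibitem[Bet17]{B2} L. A. Betts, \emph{The motivic anabelian geometry of local heights on abelian varieties}, arXiv:1706.04850.

\bibitem[Bet25]{B} L. A. Betts, \emph{On a non-abelian analogue of a conjecture of Michael Stoll}, arXiv:2508.19947.

\bibitem[Bia]{Bia} F. Bianchi, \emph{Quadratic Chabauty for (bi)elliptic curves and Kim's conjecture}, Algebra Number Theory 14 (2020).

\bibitem[Ble]{Ble} A. Bleybel, \emph{Varying-prime rigidity for $p$-adic exponentials and abelian formal groups}, arXiv:2612.39936.

\bibitem[BG]{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem[Bru]{Bru} A. Brumer, \emph{On the units of algebraic number fields}, Mathematika 14 (1967).

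\bibitem[Dog]{Dog} N. Dogra, \emph{Unlikely intersections and the Chabauty--Kim method over number fields}, Math. Ann. 389 (2024).

\bibitem[ESS]{ESS} J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. 155 (2002).

\bibitem[Kir]{Kir} J. Kirby, \emph{The theory of the exponential differential equations of semiabelian varieties}, Selecta Math. 15 (2009).

\bibitem[K\"uh]{Kuh} L. K\"uhne, \emph{Points of small height on semiabelian varieties}, J. Eur. Math. Soc. 24 (2022).

\bibitem[LL]{LL} X. Li and M. L\"udtke, \emph{Polylogarithmic Chabauty--Kim loci over number fields}, arXiv:2608.20615.

\bibitem[ND]{ND} K.-H. Nguyen-Dang, \emph{Torsion, Betti rank, and small points in semiabelian schemes}, arXiv:2609.14927.

\bibitem[Poo]{Poo} B. Poonen, \emph{Mordell--Lang plus Bogomolov}, Invent. Math. 137 (1999).

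\bibitem[Ray]{Ray} M. Raynaud, \emph{Sous-vari\'et\'es d'une vari\'et\'e ab\'elienne et points de torsion}, in Arithmetic and Geometry I, Progr. Math. 35, Birkh\"auser, 1983.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{D\'ependance d'exponentielles $p$-adiques}, S\'eminaire Delange--Pisot--Poitou 7 (1965/66), exp.~15.

\bibitem[SUZ]{SUZ} L. Szpiro, E. Ullmo and S. Zhang, \emph{\'Equir\'epartition des petits points}, Invent. Math. 127 (1997).

\bibitem[Tri]{Tri} N. Triantafillou, \emph{Restriction of scalars Chabauty and the $S$-unit equation}, arXiv:2006.10590.

\bibitem[Yua]{Yua} X. Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. 173 (2008).

\bibitem[YZ]{YZ} X. Yuan and S. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.

\bibitem[Zil]{Zil} B. Zilber, \emph{Exponential sums equations and the Schanuel conjecture}, J. London Math. Soc. 65 (2002).

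\end{thebibliography}

\end{document}
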